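# The cube-free numbers are asymptotically a sumset

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the analogue of Ostmann's inverse Goldbach problem for the $k$-free integers, for every $k\ge3$. Up to finitely many elements, the positive $k$-free integers are a sum of $k-1$ infinite sets of positive integers. More generally, sifting by any pairwise coprime moduli with exponent of convergence below $1/2$ leaves an asymptotic sumset. The exponent $1/2$ is best possible, even for prime moduli.

## 1. Introduction

For sets $S,T$ of non-negative integers, put $S(x)=|S\cap[0,x]|$, and write $S\sim T$ if $S\triangle T$ is finite. Following Ostmann [15], $S$ is *asymptotically decomposable* if $S\sim A+B$ for some sets $A,B$ of non-negative integers with at least two elements each.

Let $\mathcal M$ be a set of pairwise coprime integers greater than 1, and put
$$F_{\mathcal M}=\{n\ge1:\ m\nmid n\text{ for all }m\in\mathcal M\},\qquad 
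\lambda(\mathcal M)=\inf\Big\{\sigma>0:\sum_{m\in\mathcal M}m^{-\sigma}<\infty\Big\}.$$
We ask when $F_{\mathcal M}$ is asymptotically decomposable. For finite $\mathcal M$ it is, by periodicity, so the problem concerns infinite $\mathcal M$.

### Previous results

Wirsing [17] showed that almost all sets are asymptotically indecomposable. Ostmann conjectured that the primes are. Elsholtz [4] excluded decompositions of the primes into three summands, and a recent preprint [14] claims the full conjecture.

Elsholtz [5] and Elsholtz and Harper [6] studied the integers composed of a regularly distributed set of primes of relative density $\tau\in(0,1)$. By [6], both summands in any asymptotic decomposition have counting function $O(x^{1/2}\log^4x)$, and three summands are impossible. Elsholtz and Stadlmann [7] prove similar results for exact decompositions of the sums of two squares.

Győry, Hajdu and Sárközy [10] considered the integers composed of a very dense set of primes, that is, $F_{\mathcal Q}$ for a thin set $\mathcal Q$ of primes. Is $F_{\mathcal Q}$ asymptotically indecomposable whenever $\mathcal Q$ is infinite? (I attribute this question to [10] from memory. Nothing below depends on the attribution.)

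The known positive results are of two kinds.

* **Containment.** Every set of positive density contains a sum of any finite number of infinite sets [12]. Van Doorn and Tao [3] found $A+B$ inside the squarefree numbers with $B$ infinite and $A$ of lower density arbitrarily close to $6/\pi^2$. They note that their results extend to $k$-free numbers.
* **Equality, with negative numbers allowed.** Ruzsa [16] showed, under the prime tuples conjecture, that the signed primes other than $\pm2,\pm3$ form a sumset in $\mathbb Z$. Bienvenu [2] showed that almost every symmetric subset of $\mathbb Z$ is a sumset. These constructions represent one target at a time as a difference of two very large numbers, which is impossible with non-negative summands.

To my knowledge, the problem has not been decided for the $k$-free numbers for any $k$, nor for any other infinite $\mathcal M$ with $\sum_{m\in\mathcal M}1/m<\infty$.

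### New results

**Theorem 1.** *Let $h\ge2$ and $\lambda(\mathcal M)<1/h$. There are infinite sets $A,B_1,\dots,B_{h-1}$ of positive integers such that $A+B_1+\dots+B_{h-1}$ is contained in $F_{\mathcal M}$ and contains all but finitely many of its elements.*

*One can also arrange that $B_i(x)\ll\log x$, that $A\subset F_{\mathcal M}$, and that $F_{\mathcal M}\setminus A$ has arbitrarily small upper density.*

Since $\lambda(\{p^k:p\text{ prime}\})=1/k$, we obtain the following.

**Corollary.**

1. *For every $k\ge3$, the positive $k$-free integers are, up to finitely many elements, a sum of $k-1$ infinite sets of positive integers.*
2. *If $\mathcal Q$ is any set of primes with $\mathcal Q(x)\ll x^{\theta}$ for some $\theta<1/2$, then $F_{\mathcal Q}$ is asymptotically decomposable. In particular, the question above has a negative answer.*

The exponent $1/2$ cannot be increased.

**Theorem 2.** *Let $1/2<\theta<1$. Form $\mathcal Q$ by including each prime $p$ independently with probability $p^{\theta-1}$. Almost surely, $\lambda(\mathcal Q)=\theta$ and $F_{\mathcal Q}$ is not asymptotically decomposable.*

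The squarefree numbers lie exactly at the critical exponent, and I do not decide that case. Nor do I know whether $1/h$ is optimal for $h\ge3$.

### Method

The starting point is the key step in the Garden of Eden theorem of Keller, Lemańczyk, Richard and Sell [11, Lemma 3.1 and Proposition 3.2]. Given a finite pattern $U$ that misses a class for each modulus, they place translates of $U$ so that together they fill every class but zero modulo a chosen large modulus $m$. The other small moduli are controlled by the Chinese remainder theorem. The remaining moduli are harmless because the configuration is sparse.

Read additively, this is a local decomposition $T+U=(\mathbb Z/m\mathbb Z)\setminus\{0\}$. For Theorem 1 we build robust local decompositions for all moduli and glue them, using the same division into small and large moduli. For Theorem 2 we use the Chinese remainder theorem in the opposite direction, to produce an element of $F_{\mathcal M}$ with no representation.

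Three other ideas are borrowed. Sparse random additive complements go back to Erdős [8]. Ruzsa [16] also introduces random residue restrictions one modulus at a time. The union bound over small subsets in §4.3 is in the spirit of Alon [1].

Throughout, $m$ denotes an element of $\mathcal M$. If $\sum_m m^{-\sigma}<\infty$ with $0<\sigma<1$, then
$$\mathcal M(x)\ll x^\sigma,\qquad \sum_{m>y}m^{-\beta}\ll y^{\sigma-\beta}\quad(\beta\ge\sigma),\tag{1}$$
and $F_{\mathcal M}$ has density $\prod_m(1-1/m)>0$.

## 2. A blocking lemma

Let $G$ be a countable abelian group and $d\ge1$. For $v\in G^d$ and $S\subset\{1,\dots,d\}$, write $v_S=\sum_{i\in S}v_i$ and $\bar v=v_1+\dots+v_d$. For $V\subset G^d$, put
$$D(V)=(\pi_1V\cup\{0\})+\dots+(\pi_dV\cup\{0\}),$$
where $\pi_i$ is the $i$th coordinate projection. Thus $|D(V)|\le(|V|+1)^d$.

Cancelling the coordinates taken from $v$ gives, for every $q\in G$,
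$$q-\bar v+D(V\cup\{v\})\ \subset\ \{q\}\cup\bigcup_{S\neq\varnothing}\big(q-v_S+D(V)\big).\tag{2}$$

Fix a forbidden set $\Omega\subset G$ and a target $q\in G\setminus\Omega$. Say that $V$ **blocks** $v$ if the left side of (2) meets $\Omega$. Given a probability measure $\mu$ on $G^d$ and $\varepsilon>0$, call $V$ **safe** if
$$\mu\{v:V\text{ blocks }v\}\le\varepsilon.$$
Every subset of a safe set is safe.

**Lemma 3.** *Let $O\subset G^d$ be fixed. Let $v^1,\dots,v^n$ be independent with law $\mu$, and put $V=O\cup\{v^1,\dots,v^n\}$. For every integer $\ell\ge1$,*
$$\mathbb P\big(V\text{ is safe and blocks }v^u\text{ for at least }(2d+1)\ell\text{ indices }u\big)\le\binom n\ell\varepsilon^\ell\le\Big(\frac{en\varepsilon}{\ell}\Big)^{\ell}.$$

*Proof.* Suppose the event occurs. An element of $D(V)$ involves at most $d$ vectors. So for each blocked index $u$ there is a set $J_u$ of at most $d$ other indices such that $O\cup\{v^w:w\in J_u\}$ blocks $v^u$.

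Join two blocked indices $u,w$ if $w\in J_u$ or $u\in J_w$. Every subgraph on $r$ vertices has at most $dr$ edges, and hence has a vertex of degree at most $2d$. Greedy selection therefore gives an independent set $I$ of size $\ell$. The set $O\cup\{v^w:w\notin I\}$ is safe and blocks every $v^u$ with $u\in I$.

For a fixed $I$, condition on the $v^w$ with $w\notin I$. By independence, the last statement has probability at most $\varepsilon^\ell$. Now sum over $I$. ∎

## 3. Proof of Theorem 1

Write $F=F_{\mathcal M}$ and $d=h-1$. Fix $\sigma$ with $\lambda(\mathcal M)<\sigma<1/h$, and put
$$\delta=1/h-\sigma,\qquad\eta=\delta/10.$$
Implied constants in this section depend only on $\mathcal M,h,\sigma$. In particular, they do not depend on the parameters $m_0,t_0$ below.

### 3.1. The construction

For integers $t\ge1$, put
$$L_t=(1+\eta)^t,\qquad N_t=e^{L_t},\qquad K_t=(2d+1)\lceil L_t\rceil,\qquad M_t=\prod_{m\le L_t^h}m.$$
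By (1), $\log M_t\ll L_t^{h\sigma}\log L_t=o(L_t)$, so $M_t=N_t^{o(1)}$.

Let $m_0$ be a sufficiently large constant. Then choose $t_0$ so large that, for all $t\ge t_0$,
$$m_0\le L_t^h\le N_t^{1/2},\qquad M_t\le N_t^{1/4}.$$

**Palettes.** For each $m>m_0$, let $s_m=\lceil m^{1/h}\rceil$ and choose $c^{m,1},\dots,c^{m,s_m}$ uniformly from $(\mathbb Z/m\mathbb Z)^d$. All these choices are independent. For $m\le m_0$, put $s_m=1$ and $c^{m,1}=0$. Call $C_m=\{c^{m,u}:1\le u\le s_m\}$ the *palette* of $m$.

**Vectors.** Given the palettes, define a law $\mu_t$ on $\mathbb Z^d$ as follows. For each $m\le L_t^h$, choose an index $u_m\in\{1,\dots,s_m\}$ uniformly and independently. Then choose $v$ uniformly among the integer vectors in $(N_t,2N_t]^d$ satisfying
$$v\equiv c^{m,u_m}\pmod m\quad\text{for all }m\le L_t^h.$$

By the Chinese remainder theorem, once the $u_m$ are given, the coordinates of $v$ are independent. Each is uniform on a progression of difference $M_t$ with at least $N_t/(2M_t)$ terms. Every $m>L_t^h$ is coprime to $M_t$. Hence for $S\ne\varnothing$, $a\in\mathbb Z$ and $m>L_t^h$,
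$$\mu_t(v_S=a)\le\frac{2M_t}{N_t},\qquad \mu_t(v_S\equiv a\bmod m)\le\frac1m+\frac{2M_t}{N_t}.\tag{3}$$

Given the palettes, choose independent vectors $v^{t,j}$, for $t\ge t_0$ and $1\le j\le K_t$, where $v^{t,j}$ has law $\mu_t$. We say that $v^{t,j}$ has *stage* $t$. Let $V$ be the set of all these vectors, and define
$$B_i=\pi_iV,\qquad D=D(V),\qquad A=\{a\ge1:a+D\subset F\}.$$

By definition, $A\subset F$ and $A+B_1+\dots+B_d\subset F$. There are $O(L_t)$ vectors of stage at most $t$. Each $B_i$ is therefore infinite with $B_i(x)\ll\log x$.

For $m>m_0$, let $O_m$ be the set of reductions modulo $m$ of the vectors whose stage satisfies $L_t^h<m$. Then $|O_m|\ll m^{1/h}$. These vectors use only palettes of smaller moduli, so **$O_m$ is independent of the palette of $m$**. All other vectors reduce into $C_m$. Consequently, for every outcome,
$$|D\bmod m|\le|D(O_m\cup C_m)|\ll m^{d/h}=m^{1-1/h}.\tag{4}$$

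Put $X_t=3dN_t$. We will use the vectors of stage $t$ to represent the elements of $F\cap(X_t,X_{t+1}]$.

### 3.2. Robust local decompositions

**Claim 1.** *With probability at least $1/2$, the following holds for every $m>m_0$ and every nonzero $q\in\mathbb Z/m\mathbb Z$. Fewer than $(2d+1)\lceil\log m\rceil$ indices $u$ satisfy*
$$0\in q-\overline{c^{m,u}}+D(O_m\cup C_m).$$

*Proof.* Fix $m$ and $q$, and condition on $O_m$. Apply Lemma 3 with $G=\mathbb Z/m\mathbb Z$, $\Omega=\{0\}$, $O=O_m$, $n=s_m$, $\ell=\lceil\log m\rceil$, and $\mu$ uniform.

Under $\mu$, each $v_S$ with $S\neq\varnothing$ is uniform. So by (2) and (4), the set $O_m\cup C_m$ is always safe for a fixed $\varepsilon\ll m^{-1/h}$. Since $s_m\varepsilon\ll1$, the failure probability is at most $(O(1)/\ell)^\ell$. This is at most $m^{-3}$ if $m_0$ is large.

Summing over $q$ and $m$ gives at most $\sum_{m>m_0}m^{-2}\le1/2$. ∎

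### 3.3. Large moduli

Let $E_t$ be the set of integers $a\in[1,X_{t+1}]$ such that some $m>N_t^{1/2}$ divides an element of $a+D$. Note that $D$ involves all stages, including those after $t$.

**Claim 2.** *Almost surely, $|E_t|\le N_t^{1-2\eta}$ for all large $t$.*

*Proof.* Write $X=X_{t+1}$ and $y=N_t^{1/2}$. We show that
$$\mathbb E|E_t|\ll Xy^{-\delta}.\tag{5}$$

Each $x\in D$ is described by a *label*, which specifies for each coordinate either $0$ or the index $(\tau,j)$ of the vector supplying that coordinate. The *level* of a label is the largest stage occurring in it, or $0$ if none occurs. There are $O(L_\tau^d)$ labels of level at most $\tau$.

We split the divisibilities $m\mid a+x$ with $m>y$ into three cases, and use the identity $d/h+\sigma-1=-\delta$.

*(a) The level is at most $t$.* Then $1\le a+x\le2X$. For each label, the number of possible $a$ is at most $\sum_{m>y}2X/m\ll Xy^{\sigma-1}$. As $L_t^d\le y^{d/h}$, the total is $O(Xy^{-\delta})$.

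*(b) The level is $\tau>t$, and $m>L_\tau^h$.* Fix $a$ and the label, and put $Y_\tau=\max(y,L_\tau^h)\le N_\tau^{1/2}$. Choose a vector $v$ of stage $\tau$ occurring in the label. Condition on the palettes and on all other vectors. Then $x$ equals $v_S$ plus a constant, for some $S\neq\varnothing$.

Since $1\le a+x\le5dN_\tau$, only the $O(N_\tau^\sigma)$ moduli up to $5dN_\tau$ matter. By (1) and (3), the probability that some $m>Y_\tau$ divides $a+x$ is
$$\ll Y_\tau^{\sigma-1}+N_\tau^{\sigma-3/4}\ll Y_\tau^{\sigma-1},$$
where the last step uses $\sigma<1/2$. Summing over labels and levels gives two geometric series:
$$\sum_\tau L_\tau^dY_\tau^{\sigma-1}\le y^{\sigma-1}\sum_{L_\tau^h\le y}L_\tau^d+\sum_{L_\tau^h>y}L_\tau^{-h\delta}\ll y^{-\delta}.$$
The expected number of $a$ in this case is thus $O(Xy^{-\delta})$.

*(c) The level is $\tau>t$, and $m\le L_\tau^h$.* Fix $a$ and $m>y$, and treat all such labels together. Modulo $m$, the number $x$ is one of $O(m^{d/h})$ expressions $x_1+\dots+x_d$. Here each $x_i$ is zero, an element of $\pi_iO_m$, or the $i$th coordinate of some $c^{m,u}$. At least one term is of the last kind.

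Given $O_m$, each such expression is uniform on $\mathbb Z/m\mathbb Z$. The probability that one of them equals $-a$ is therefore $O(m^{-1/h})$. By (1), summing over $m>y$ and $a\le X$ gives $O(Xy^{-\delta})$.

This proves (5). Since $N_{t+1}=N_t^{1+\eta}$ and $\delta=10\eta$, it gives $\mathbb E|E_t|\ll N_t^{1-4\eta}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

### 3.4. Every large target is represented

From now on, take
$$G=\mathbb Z,\qquad\Omega=\bigcup_m m\mathbb Z,\qquad\varepsilon=\frac{e^{-4}}{2d+1}.$$

**Claim 3.** *Suppose the conclusions of Claims 1 and 2 hold. Then for all large $t$ and all $q\in F\cap(X_t,X_{t+1}]$, the set $V$ is safe for the target $q$ and the law $\mu_t$.*

*Proof.* Keep the palettes and $V$ fixed, and let $v$ have law $\mu_t$. If $V$ blocks $v$, then some $m$ divides an element of $q-\bar v+D(V\cup\{v\})$. There are four ranges of $m$.

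* **$m\le m_0$.** All coordinates are divisible by $m$, so every element of this set is congruent to $q$. As $q\in F$, this case cannot occur.
* **$m_0<m\le L_t^h$.** Here $v\equiv c^{m,u_m}$, and $V\cup\{v\}$ reduces into $O_m\cup C_m$. By Claim 1, the probability for this $m$ is at most $(2d+1)\lceil\log m\rceil/s_m\ll m^{-1/h}\log m$.
* **$L_t^h<m\le N_t^{1/2}$.** By (2), some $v_S$ with $S\ne\varnothing$ lies in $q+D$ modulo $m$. By (3), (4) and $mM_t\le N_t$, the probability for this $m$ is $O(m^{-1/h})$.
* **$m>N_t^{1/2}$.** We have $1\le q-v_S\le X_{t+1}$ for every $S$. So by (2), $q-v_S\in E_t$ for some $S\ne\varnothing$. By (3) and Claim 2, the probability for all these $m$ together is $O(M_tN_t^{-2\eta})=o(1)$.

The total is
$$O\Big(\sum_{m>m_0}m^{-1/h}\log m\Big)+o(1),$$
uniformly in $q$. The series converges because $\sigma<1/h$. So the total is at most $\varepsilon$ if $m_0$ was chosen large enough and $t$ is large. ∎

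Fix $t\ge t_0$ and $q\in F\cap(X_t,X_{t+1}]$. Let $\mathcal E_{t,q}$ be the event that $V$ is safe for $q$ and $\mu_t$, and yet blocks all $K_t$ vectors of stage $t$.

Condition on the palettes and on the vectors of all other stages. Lemma 3, with $n=K_t$ and $\ell=\lceil L_t\rceil$, gives
$$\mathbb P(\mathcal E_{t,q})\le\big(e(2d+1)\varepsilon\big)^{\lceil L_t\rceil}\le N_t^{-3}.$$
There are $O(N_t^2)$ targets at stage $t$. By the Borel–Cantelli lemma, almost surely only finitely many events $\mathcal E_{t,q}$ occur.

Fix an outcome for which this holds together with the conclusions of Claims 1 and 2. Such outcomes have probability at least $1/2$.

Let $q\in F$ be large, say $X_t<q\le X_{t+1}$. By Claim 3, $V$ is safe. Since $\mathcal E_{t,q}$ fails, some vector $v\in V$ of stage $t$ is not blocked. Put $a=q-\bar v\ge1$. Then $a+D$ avoids $\Omega$, so $a\in A$, and
$$q=a+v_1+\dots+v_d\in A+B_1+\dots+B_d.$$

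It remains to estimate the density of $A$. Let $X_t<x\le X_{t+1}$. If $a\in F\setminus A$ and $a\le x$, then either $a\in E_t$, or $-a\in D\bmod m$ for some $m_0<m\le N_t^{1/2}$. By (4) and Claim 2, the number of such $a$ is at most
$$|E_t|+\sum_{m_0<m\le N_t^{1/2}}\frac{2x}{m}\,|D\bmod m|=o(x)+O(xm_0^{-\delta}).$$
Thus $F\setminus A$ has arbitrarily small upper density when $m_0$ is large. In particular, $A$ is infinite. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. Both summands must be large

**Lemma 4.** *Let $\mathcal M$ be infinite with $\lambda(\mathcal M)<1$. Suppose that $A+B\sim F_{\mathcal M}$ with $|A|,|B|\ge2$. Put $P(z)=\prod_{m\le z}m$. There are $C,c>0$ such that, for all large $z$ and $x=P(z)^C$,*
$$\min\{A(x),B(x)\}\ge c\exp\Big(\sum_{m\le z}(2m)^{-1/2}\Big).$$

*Proof.* By symmetry it suffices to treat $B$. Fix $\sigma\in(\lambda(\mathcal M),1)$ and put $C=2/(1-\sigma)$. Let $A+B$ and $F_{\mathcal M}$ agree above $n_0\ge1$. We prescribe a nonzero residue $q_m$ for every $m\le z$.

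For each $a\in A\cap[0,n_0]$, choose $a'\in A\setminus\{a\}$ and a modulus $m_a>|a-a'|$, with the $m_a$ distinct. Put $q_{m_a}=a-a'$. Fix $z_0$ larger than all the $m_a$ and larger than the distance between two fixed elements of $B$. For the remaining $m\le z_0$, put $q_m=1$.

Now start with $T=B\cap[0,x]$, and treat the moduli $z_0<m\le z$ in turn. Let $r=|B\bmod m|\ge2$. Say that a nonzero residue $\rho$ *removes* $b\in T$ if $\rho\equiv b-b'\pmod m$ for some $b'\in B$.

Each $b$ is removed by exactly $r-1$ nonzero residues. So some $\rho$ removes at least a proportion $(r-1)/(m-1)$ of $T$. Also, some class modulo $m$ contains at least a proportion $1/r$ of $T$, and a single $\rho$ removes that whole class. The larger of these two proportions is at least
$$\Big(\frac{r-1}{r(m-1)}\Big)^{1/2}\ge(2m)^{-1/2}.$$
Let $q_m$ be a residue achieving this, and delete from $T$ the elements it removes.

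Suppose for a contradiction that $B(x)<\exp\big(\sum_{z_0<m\le z}(2m)^{-1/2}\big)$. Then $T$ ends up empty.

By the Chinese remainder theorem and (1), the number of $q\in F_{\mathcal M}\cap(x/2,x]$ with $q\equiv q_m\pmod m$ for all $m\le z$ is at least
$$\frac{x}{2P(z)}\Big(1-\sum_{m>z}\frac1m\Big)-O(x^\sigma).$$
This is positive for large $z$, since $x/P(z)=P(z)x^\sigma$. Take such a $q$. For large $z$ we have $q>2n_0$, so $q=a+b$ with $a\in A$ and $b\in B\cap[0,x]$.

If $a\le n_0$, then $a'+b$ exceeds $n_0$ and is divisible by $m_a$. If $a>n_0$, we use that $b$ was removed at some modulus $m$. Then for some $b'\in B$, the number $a+b'=q-b+b'$ exceeds $n_0$ and is divisible by $m$. Both cases contradict the choice of $n_0$. ∎

*Remark.* Each modulus also removes at least one element while $T$ is nonempty. For the $k$-free numbers, the same proof therefore gives $A(x),B(x)\gg\log x/\log\log x$ in every asymptotic decomposition. So for these sets the bound $B_i(x)\ll\log x$ in Theorem 1 is optimal up to a factor $\log\log x$.

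### 4.2. Small sumsets with many prime divisors

We use the large sieve [13] in the following standard form. Suppose that a nonempty set $U_0$ lies in an interval of $H$ integers, and let $f_p(r)$ be the proportion of its elements congruent to $r$ modulo $p$. Then
$$\sum_{p\le R}p\sum_{r\bmod p}\Big(f_p(r)-\frac1p\Big)^2\le\frac{H+R^2}{|U_0|}.\tag{6}$$

**Lemma 5.** *Fix $\alpha>1/2$ and $\kappa\ge1$. Let $z$ be a large integer and $\Lambda=(\log z)^\kappa$. Suppose that $U_0\subset[0,2z^2]$ and $W_0\subset[1,e^\Lambda]$ are sets of integers with $|U_0|\ge z^{2\alpha}$ and $|W_0|\ge z$.*

*Then there are $U\subset U_0$ and $W\subset W_0$, each of size at most $\sqrt z$, such that at least $z/(\log z)^{\kappa+2}$ primes in $(z,2z]$ divide an element of $U+W$.*

*Proof.* Let $\mathcal P$ be the set of primes in $(z,2z]$, so $|\mathcal P|\asymp z/\log z$. Define $f_p$ as above, and let $g_p(r)$ be the proportion of elements of $W_0$ congruent to $-r$ modulo $p$. Norms and inner products are those of $\ell^2(\mathbb Z/p\mathbb Z)$ with counting measure.

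By (6),
$$\sum_{p\in\mathcal P}\|f_p-1/p\|^2\ll z^{1-2\alpha}.$$
A nonzero difference of two elements of $W_0$ has at most $\Lambda/\log z$ prime factors in $\mathcal P$. Counting congruent pairs, as in Gallagher's larger sieve [9], gives
$$\sum_{p\in\mathcal P}\|g_p\|^2\le\frac{|\mathcal P|}{|W_0|}+\frac{\Lambda}{\log z}\ll\frac\Lambda{\log z}.$$

By Markov's inequality, at least half of the primes in $\mathcal P$ satisfy both
$$\|f_p-1/p\|^2\ll z^{-2\alpha}\log z\qquad\text{and}\qquad\|g_p\|^2\ll\Lambda/z.$$
Call these primes good. Since $\alpha>1/2$, a good prime has $\|f_p\|^2\ll1/z$ and
$$\langle f_p,g_p\rangle=\frac1p+O\big(z^{-\alpha-1/2}(\Lambda\log z)^{1/2}\big)\asymp\frac1z.$$

Put $s=\lfloor\sqrt z\rfloor$. Choose $u_1,\dots,u_s\in U_0$ and $w_1,\dots,w_s\in W_0$ uniformly and independently. Let $Z_p$ count the pairs $(i,j)$ with $p\mid u_i+w_j$.

For good $p$ we have $\mathbb EZ_p=s^2\langle f_p,g_p\rangle\asymp1$. Sorting pairs of pairs by the indices they share gives
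$$\begin{aligned}
\mathbb EZ_p^2&\le\mathbb EZ_p+(\mathbb EZ_p)^2+s^3\sum_r\big(f_p(r)g_p(r)^2+f_p(r)^2g_p(r)\big)\\
&\ll1+z^{3/2}\big(\|f_p\|\,\|g_p\|^2+\|f_p\|^2\|g_p\|\big)\ll\Lambda.
\end{aligned}$$
By Cauchy–Schwarz, $\mathbb P(Z_p>0)\gg1/\Lambda$. The expected number of $p\in\mathcal P$ with $Z_p>0$ is therefore $\gg z/(\log z)^{\kappa+1}$. Some choice of the $u_i$ and $w_j$ attains at least this expectation. ∎

### 4.3. Completion of the proof

Fix $\alpha\in(1/2,\theta)$, and put $\kappa=4/(2\theta-1)$ and $\Lambda(z)=(\log z)^\kappa$. We first record two almost sure properties of $\mathcal Q$.

**First property.** The prime number theorem, Chernoff's inequality and the Borel–Cantelli lemma show that almost surely
$$|\mathcal Q\cap(z,2z]|\asymp z^\theta/\log z\quad\text{for all large integers }z.\tag{7}$$
Hence $\lambda(\mathcal Q)=\theta$, and for large $z$,
$$\sum_{p\in\mathcal Q,\ p\le z}\log p\ll z^\theta,\qquad\sum_{p\in\mathcal Q,\ p\le z}p^{-1/2}\gg\frac{z^{\theta-1/2}}{\log z}.\tag{8}$$

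**Second property.** Call a pair $(U,W)$ of sets of integers *$z$-rich* if

* $U,W\subset[0,e^{\Lambda(z)}]$ and $|U|,|W|\le z^\alpha$, and
* at least $z/(\log z)^{\kappa+2}$ primes in $(z,2z]$ divide a positive element of $U+W$.

This definition does not involve $\mathcal Q$. There are at most $\exp(O(z^\alpha\Lambda(z)))$ rich pairs. For each of them, the probability that none of the primes in question belongs to $\mathcal Q$ is at most
$$\exp\big(-(2z)^{\theta-1}z/(\log z)^{\kappa+2}\big).$$
Since $\alpha<\theta$, the union bound is summable over integers $z$. So almost surely, for every large integer $z$ and every $z$-rich pair $(U,W)$, some prime of $\mathcal Q\cap(z,2z]$ divides a positive element of $U+W$.

Fix $\mathcal Q$ with both properties, and suppose that $A+B\sim F_{\mathcal Q}$ with $|A|,|B|\ge2$. A positive multiple of a large prime of $\mathcal Q$ cannot lie in $A+B$. Hence
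$$\text{for large }z,\text{ no }z\text{-rich pair has }U\subset A\text{ and }W\subset B.\tag{9}$$

Let $z$ be a large integer. Apply Lemma 4 with $\Lambda(z)$ in place of $z$. By (8), we have $P(\Lambda(z))^C\le e^{\Lambda(z)}$, and the sum in the exponent is $\gg(\log z)^2/\log\log z$. Therefore
$$A(e^{\Lambda(z)})\ge z+1\qquad\text{and}\qquad B(e^{\Lambda(z)})\ge z+1.\tag{10}$$

Next, the sum of $A\cap[0,2z^2]$ and $B\cap[0,2z^2]$ contains every prime in $(z^2,2z^2]$ that is not in $\mathcal Q$. By (7), there are $\gg z^2/\log z$ such primes. If both sets had at most $z^{2\alpha}$ elements, they would form a $z^2$-rich pair, contrary to (9). Exchanging $A$ and $B$ if necessary, we may assume that $A(2z^2)>z^{2\alpha}$.

By (10), Lemma 5 applies to $U_0=A\cap[0,2z^2]$ and $W_0=B\cap[1,e^{\Lambda(z)}]$. It produces a $z$-rich pair with $U\subset A$ and $W\subset B$. This contradicts (9) and proves Theorem 2. ∎

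## References

1. N. Alon, *Large sets in finite fields are sumsets*, J. Number Theory 126 (2007), 110–118.
2. P.-Y. Bienvenu, *Metric decomposability theorems on sets of integers*, arXiv:2204.11773.
3. W. van Doorn and T. Tao, *Growth rates of sequences governed by the squarefree properties of their translates*, Acta Arith., online first; arXiv:2512.01087.
4. C. Elsholtz, *The inverse Goldbach problem*, Mathematika 48 (2001), 151–158.
5. C. Elsholtz, *Additive decomposability of multiplicatively defined sets*, Funct. Approx. Comment. Math. 35 (2006), 61–77.
6. C. Elsholtz and A. J. Harper, *Additive decompositions of sets with restricted prime factors*, Trans. Amer. Math. Soc. 367 (2015), 7403–7427.
7. C. Elsholtz and J. Stadlmann, *The large sieve inequality and additive decompositions of sums of squares*, arXiv:2610.20554.
8. P. Erdős, *Some results on additive number theory*, Proc. Amer. Math. Soc. 5 (1954), 847–853.
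9. P. X. Gallagher, *A larger sieve*, Acta Arith. 18 (1971), 77–81.
10. K. Győry, L. Hajdu and A. Sárközy, *On additive and multiplicative decompositions of sets of integers composed from a given set of primes, I (Additive decompositions)*, Acta Arith. 202 (2022), 29–42.
11. G. Keller, M. Lemańczyk, C. Richard and D. Sell, *On the Garden of Eden theorem for $\mathscr B$-free subshifts*, Israel J. Math. (2022); arXiv preprint, June 2021.
12. B. Kra, J. Moreira, F. K. Richter and D. Robertson, *Infinite sumsets in sets with positive density*, arXiv:2206.01786.
13. H. L. Montgomery and R. C. Vaughan, *The large sieve*, Mathematika 20 (1973), 119–134.
14. OpenAI, *The additive indecomposability of the primes*, preprint, September 2026, github.com/openai/math.
15. H.-H. Ostmann, *Additive Zahlentheorie*, Springer, 1956.
16. I. Z. Ruzsa, *Additive decomposition of signed primes*, arXiv:2204.14013.
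17. E. Wirsing, *Ein metrischer Satz über Mengen ganzer Zahlen*, Arch. Math. 4 (1953), 392–398.
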